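\documentclass[aps,prd,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Sum Rule and Bounds for Decay Rates of Axial-Vector Tetra-Quark Mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Decays of the hidden-charm axial-vector partners of $X(3872)$ are studied for arbitrary
wave functions and spin mixing, with rescattering summed to all orders. We assume one
$S$-wave multiplet whose decay vertices are short-ranged and heavy-spin symmetric. This
covers compact states, zero-range molecules and the cases between them. We derive a sum
rule, with explicit error bounds, which connects the $\pi J/\psi$ and $\rho\eta_c$ decays
of $Z_c(3900)$ to those of $Z_c(4020)$. With the OZI rule, one constant measured on
$X(3872)$ bounds the $\rho\eta_c$ rates of both mesons and the $\rho J/\psi$ rate of the
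even $\mathcal{C}$ iso-triplet. The published $\pi J/\psi$ branching ratios violate the
sum rule, and no choice of mixing, wave functions or compositeness within this class
removes the conflict.
\end{abstract}

\maketitle

Data on decays of hidden-charm axial-vector mesons have recently become much more
detailed. We write $Z$, $Z'$ and $\psi$ for $Z_c(3900)$, $Z_c(4020)$ and $J/\psi$.
A partial wave analysis~\cite{BES-PWA} gives $m_Z=3884.6\pm3.4$ MeV and
$\Gamma_Z=37.2\pm6.7$ MeV. A joint analysis of three channels~\cite{BES-4020} has
established $J^P=1^+$ for $Z'$, with a pole at $m_{Z'}\simeq4022.4$ MeV and
$\Gamma_{Z'}\simeq38.5$ MeV. The $\pi\psi$ decays of the two mesons differ
greatly~\cite{BES-DD1,BES-4020},
\begin{equation}
\frac{\Gamma(Z\to D\bar D^*)}{\Gamma(Z\to\pi\psi)}=6.2\pm2.9,\qquad
\frac{\Gamma(Z'\to\pi\psi)}{\Gamma(Z'\to D^*\bar D^*)}=(3.6\pm1.7)\times10^{-3}.
\label{eq:data1}
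\end{equation}
The cross sections for $e^+e^-\to\pi Z$ at 4.23 GeV are $48\pm16$ pb in the $\rho\eta_c$
channel~\cite{BES-rho} and $142\pm15$ pb in $D\bar D^*$~\cite{BES-DD2}. Those for $\pi Z'$
at 4.26 GeV are below 15 pb in $D\bar D^*$~\cite{BES-DD2} and about 89 pb in
$D^*\bar D^*$~\cite{BES-4025}. Hence
\begin{equation}
\frac{\Gamma(Z\to\rho\eta_c)}{\Gamma(Z\to D\bar D^*)}=0.34\pm0.12,\qquad
\frac{\Gamma(Z'\to D\bar D^*)}{\Gamma(Z'\to D^*\bar D^*)}\lesssim0.17.
\label{eq:data2}
\end{equation}
As for $X(3872)$, its pole has been located about 0.16 MeV below the $D^0\bar D^{*0}$
threshold, with a width of about 0.25 MeV~\cite{Ji}.

On the theoretical side, Terasaki~\cite{Terasaki} proposed to obtain the decay rates of
the tetra-quark partners of $X(3872)$ from those of $X(3872)$ itself. He fixed their spin
structure, took all spatial wave functions (wfs.) to be equal, and found
$\Gamma_Z\sim(20-100)$ MeV in the lowest order. His input was an on-shell rate for
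$X(3872)\to D^0\bar D^{*0}$, which is not defined for a pole below threshold, and his
$\Gamma_Z$ lacks the dominant $D\bar D^*$ mode. Other calculations use QCD sum
rules~\cite{Dias}, diquarks or meson loops~\cite{Esposito}, or quark
interchange~\cite{Xiao}. Predictions for $\Gamma(Z\to\rho\eta_c)/\Gamma(Z\to\pi\psi)$ range
from 0.007 to 230~\cite{BES-rho}. Heavy-quark spin symmetry relates $Z$ to $Z'$ for
unmixed molecules~\cite{Bondar,Ma} and for narrow tetra-quarks with a given mixing
angle~\cite{Ali}. Rescattering is included in coupled-channel
treatments~\cite{Mehen,Hanhart,Chen}, which have also been used to predict decays of
spin partners from fitted parameters~\cite{Baru}. A recent fit of this type~\cite{Ye}
finds that the $Z$ and $Z'$ data require a large violation of spin symmetry, and places it
mainly in the interactions among charmed mesons.

In this note we derive relations which need neither a fit nor a choice among these
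pictures. The amplitude is of a known type, and the idea of using $X(3872)$ as the input
is that of \cite{Terasaki}. To our knowledge, the sum rule (\ref{eq:sum0}), its bounds
(\ref{eq:sum}) and (\ref{eq:single}), and the limits in Table II are new.

We first specify the framework. An $S$-wave $c\bar cq\bar q$ state is written as
$|S,j\rangle$, where $S$ and $j$ are the spins of the $c\bar c$ and $q\bar q$ pairs. For
each isospin, the states with $J=1$ are $|1,0\rangle$ and $|0,1\rangle$ with odd
$\mathcal{C}$, and $|1,1\rangle$ with even $\mathcal{C}$. As in \cite{Terasaki}, $X(\pm)$
and $X_I(\pm)$ denote iso-singlets and iso-triplets with $\mathcal{C}=\pm$. Thus
$X(3872)=X(+)$, while $Z$ and $Z'$ are the two $X_I(-)$ states. The $S$-wave charmed
meson pairs have the spin content~\cite{Bondar}
\begin{equation}
A\equiv(D\bar D^*)_-=\frac{|1,0\rangle+|0,1\rangle}{\sqrt2},\qquad
B\equiv(D^*\bar D^*)_-=\frac{|1,0\rangle-|0,1\rangle}{\sqrt2},\qquad
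(D\bar D^*)_+=|1,1\rangle .
\label{eq:spin}
\end{equation}
We make three assumptions.
(i) The mesons interact through one such multiplet for each isospin. Its color and spatial
wfs.\ may depend on $j$ and on isospin in any way. Its mass matrix is an arbitrary real
symmetric matrix, so that spin-spin forces and isospin mixing of any size are allowed.
(ii) The decay vertices conserve $S$ and do not depend on it, and they are constant for
$S$-wave channels.
(iii) The ratio of the light vector meson vertex to the open-charm vertex is the same for
$\rho$ and $\omega$, as the OZI rule suggests.
Assumption (iii) is needed only when $X(3872)$ is used as the input. Form factors, pion
exchange and a charmonium admixture are not included.

Let $\gamma_j$ be the vertex between $|S,j\rangle$ and the charmed meson pair of the same
spin content. Let $c_0\gamma_0$ be the vertex for $|1,0\rangle\to\pi\psi$. By (ii),
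$|0,1\rangle\to\rho\eta_c$ and $|1,1\rangle\to\rho\psi$ have a common vertex
$c_1\gamma_1$. Each two-meson loop gives a real constant, which is absorbed in the mass
matrix, and a term proportional to $ik_\alpha$, where $k_\alpha$ is the momentum in channel
$\alpha$. We sum all the loops and divide the rows and columns of the inverse propagator
by $\gamma_j$. The scattering amplitude then takes the matrix Flatt\'e
form~\cite{Flatte,Hanhart}
\begin{equation}
f_{\alpha\beta}=-n_\alpha^T\mathcal{D}^{-1}n_\beta,\qquad
\mathcal{D}(E)={\rm diag}(a_0,a_1)\,E-\mathcal{M}
+i\sum_\alpha k_\alpha(E)\,n_\alpha n_\alpha^T .
\label{eq:D}
\end{equation}
Here $a_j=\gamma_j^{-2}$, $\mathcal{M}$ is real and symmetric, and for $X_I(-)$
\begin{equation}
n_A=\frac{(1,1)}{\sqrt2},\qquad n_B=\frac{(1,-1)}{\sqrt2},\qquad
n_{\pi\psi}=(c_0,0),\qquad n_{\rho\eta_c}=(0,c_1).
\label{eq:n}
\end{equation}
For $i=A,B$ we have $k_i^2=2\mu_i(E-E_i)$, with threshold $E_i$ and reduced mass $\mu_i$.
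Further hidden-charm channels, such as $\pi h_c$ and $\pi\psi(2S)$, are included, with any
barrier factor absorbed in $k_\alpha$. Each of them has a definite $S$, so that all
hidden-charm channels together contribute a diagonal matrix
$i\,{\rm diag}(w_0(E),w_1(E))$. Narrow compact states correspond to $a_j\to\infty$. For
$a_j=0$, Eq.~(\ref{eq:D}) describes molecules with the most general zero-range interaction
in $A$ and $B$, including one which violates spin symmetry. We allow all $a_j\ge0$.

A meson is a pole at $E=m-i\Gamma/2$ with $\Gamma>0$, where $\mathcal{D}(E)u=0$. Its
couplings are $g_\alpha=n_\alpha^Tu$ up to a common factor. The imaginary part of
$u^\dagger\mathcal{D}u=0$ reads
$\frac{\Gamma}{2}\sum_ja_j|u_j|^2=\sum_\alpha\re k_\alpha|g_\alpha|^2$.
We call an open-charm channel closed if $\im k_i>0$, and we consider poles with
$\re k_\alpha\ge0$ in the hidden-charm channels. Since
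$\re k_i\,\im k_i=-\mu_i\Gamma/2$, the closed channels can be moved to the left-hand side,
and we obtain
\begin{equation}
\Gamma=\sum_{\rm open}\Gamma_\alpha,\qquad
\Gamma_\alpha=\frac{2\,\re k_\alpha\,|g_\alpha|^2}{N},\qquad
N=\sum_ja_j|u_j|^2+\sum_{\rm closed}\frac{\mu_i|g_i|^2}{\im k_i}.
\label{eq:rates}
\end{equation}
We take these $\Gamma_\alpha$ as the definition of the partial rates. They are
non-negative, add up to the pole width, and reduce to the usual rates for a narrow state.
Moreover, $N\ge\mu_A|g_A|^2/|\im k_A|$. This is evident if $A$ is closed. If $A$ is open,
it follows from $\Gamma_A\le\Gamma=2\,\re k_A|\im k_A|/\mu_A$. Therefore
\begin{equation}
\Gamma_\alpha\le\frac{2|\im k_A|}{\mu_A}\,\re k_\alpha
\left|\frac{g_\alpha}{g_A}\right|^2,
\label{eq:ceiling}
\end{equation}
however strong the vertices are. This is the analog, for an unstable state, of Weinberg's
limit on the coupling of a bound state~\cite{Weinberg}. Equations (\ref{eq:rates}) and
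(\ref{eq:ceiling}) hold equally for $X_I^\pm(+)$, where $\mathcal{D}$ is a number, $A$
stands for $(D\bar D^*)_+$, $n_A=1$ and $n_{\rho\psi}=c_1$.

We now relate $Z$ to $Z'$, marking quantities at the $Z'$ pole by a prime. With
$t=g_B/g_A$ and $t'=g'_A/g'_B$, the two null vectors can be normalized as
$u=(1+t,\,1-t)$ and $u'=(1+t',\,t'-1)$. Then
\begin{equation}
\left|\frac{g_{\rho\eta_c}}{g_A}\right|^2=b\,|1-t|^2,\qquad
\left|\frac{g'_{\rho\eta_c}}{g'_B}\right|^2=b\,|1-t'|^2,\qquad b\equiv\frac{c_1^2}{2},
\label{eq:rho}
\end{equation}
and the same holds for $\pi\psi$ with $c_0$, $1+t$ and $1+t'$. The unknown $c_j$ cancel in
the double ratios
\begin{equation}
R_\pi\equiv\left|\frac{g_{\pi\psi}/g_A}{g'_{\pi\psi}/g'_B}\right|
=\left|\frac{1+t}{1+t'}\right|,\qquad
R_\rho\equiv\left|\frac{g_{\rho\eta_c}/g_A}{g'_{\rho\eta_c}/g'_B}\right|
=\left|\frac{1-t}{1-t'}\right| ,
\label{eq:R}
\end{equation}
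which Eq.~(\ref{eq:rates}) expresses through branching ratios and pole positions.

Because $\mathcal{D}$ is symmetric, both $u'^T\mathcal{D}(E')u$ and $u'^T\mathcal{D}(E)u$
vanish. The mass matrix drops out of their difference. We write $\delta x=x'-x$ and use
$n_An_A^T+n_Bn_B^T=1$ to find
\begin{equation}
\delta\mathcal{D}={\rm diag}(W_0,W_1)-Vn_An_A^T,\qquad
W_j=a_j\,\delta E+i\,\delta k_B+i\,\delta w_j,\qquad V=i(\delta k_B-\delta k_A).
\label{eq:W}
\end{equation}
Since $n_A^Tu=\sqrt2$ and $n_A^Tu'=\sqrt2\,t'$, the condition
$u'^T\delta\mathcal{D}\,u=0$ becomes $P(1+t)-Q(1-t)=2Vt'$, where $P=W_0(1+t')$ and
$Q=W_1(1-t')$. Its solution is
\begin{equation}
1+t=\frac{2(Q+Vt')}{P+Q},\qquad 1-t=\frac{2(P-Vt')}{P+Q}.
\label{eq:t}
\end{equation}
Suppose for the moment that $Z'$ does not decay into $D\bar D^*$ ($t'=0$) and that $W_0$
and $W_1$ have the same phase. Then $R_\pi=2W_1/(W_0+W_1)$ and $R_\rho=2W_0/(W_0+W_1)$,
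so that
\begin{equation}
R_\pi+R_\rho=2 .
\label{eq:sum0}
\end{equation}
The familiar result for unmixed molecules~\cite{Bondar,Ma} is the single point
$R_\pi=R_\rho=1$ on this line. Narrow tetra-quarks, for which $R_\pi=2a_1/(a_0+a_1)$, fill
the segment $0<R_\pi<2$. Hence no stronger relation between $R_\pi$ and $R_\rho$ holds in
this case.

Both of these simplifications can be removed. Let $|t'|\le\tau<1$,
$|\arg(W_0/W_1)|\le\varphi$ and $|V|\le\lambda W$, where $W=\min_j|W_j|$. From
$(1+t')/(1-t')=(1-|t'|^2+2i\,\im t')/|1-t'|^2$, the phase of this ratio is at most
$2\arctan\tau$ in size. The angle between $P$ and $Q$ is therefore at most
$\theta=\varphi+2\arctan\tau$, and we suppose that $\theta\le90^\circ$. By the law of
cosines,
\begin{equation}
|P+Q|\ge(|P|+|Q|)\cos\frac{\theta}{2},\qquad |P+Q|^2\ge|P|^2+|Q|^2 .
\label{eq:cos}
\end{equation}
In particular $P+Q\neq0$. This justifies our division by $g_A$, because $g_A=0$ would mean
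$u=(1,-1)$ and $0=u'^T\delta\mathcal{D}\,u=P+Q$. It also shows that $Z$ cannot decouple
from $D\bar D^*$. Next, $|P|+|Q|\ge W(|1+t'|+|1-t'|)\ge2W$. Equation (\ref{eq:t}) and the
first of Eqs.~(\ref{eq:cos}) then give
$2\le|1+t|+|1-t|\le2(1+\lambda\tau)/\cos(\theta/2)$. Since
$1-\tau\le|1\pm t'|\le1+\tau$, we arrive at the general form of the sum rule,
\begin{equation}
\frac{2}{1+\tau}\le R_\pi+R_\rho\le\frac{2(1+\lambda\tau)}{(1-\tau)\cos(\theta/2)} .
\label{eq:sum}
\end{equation}
Each term can also be bounded separately. The Schwarz inequality gives
$|Q|+|V|\tau\le(|P|^2+|Q|^2)^{1/2}(1+|V|^2\tau^2/|P|^2)^{1/2}$, and $|P|\ge(1-\tau)W$. The
same holds with $P$ and $Q$ exchanged. The second of Eqs.~(\ref{eq:cos}) thus leads to
\begin{equation}
|1\pm t|\le L\equiv2\sqrt{1+\frac{\lambda^2\tau^2}{(1-\tau)^2}},\qquad
R_\pi,\ R_\rho\le\frac{L}{1-\tau}.
\label{eq:single}
\end{equation}

\begin{table}[t]
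\begin{quote}
Table~I. Momenta (MeV) at the poles, which are identified with the measured masses and
widths. We use $E_A=3875.8$, $E_B=4017.1$, $\mu_A=967.7$ and $\mu_B=1004.3$ MeV. The
widths of $\rho$ and $\omega$ are included throughout by
$k^2=2\mu(E-E_{\rm th}+i\Gamma_{\rho,\omega}/2)$~\cite{Nauenberg}, with values from
\cite{PDG}.
\end{quote}
\begin{tabular}{c|c|c|c|c|c}
\hline
 & $E$ & $k_A$ & $k_B$ & $\re k_{\pi\psi}$ & $\re k_{\rho\eta_c}$\\
\hline
$Z$ & $3884.6-18.6i$ & $169-107i$ & $-36+517i$ & 696 & 402\\
$Z'$ & $4022.4-19.3i$ & $534-35i$ & $159-122i$ & 810 & 572\\
\hline
\end{tabular}
\end{table}

The constants $\tau$, $\varphi$ and $\lambda$ can be fixed without knowing $a_0$ and $a_1$.
Table I gives $\delta E=(137.8-0.7i)$ MeV, $i\,\delta k_B=668\,e^{i17.0^\circ}$ MeV and
$|V|=731$ MeV. We assume $|\delta w_j|\le100$ MeV. For comparison, $\rho\eta_c$
contributes about 14 MeV to $|\delta w_1|$ with the value of $b$ found below, and
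$\Gamma(Z'\to\pi h_c)/\Gamma(Z'\to D^*\bar D^*)=0.089$~\cite{BES-4020} corresponds to about
30 MeV in $w_1'$ itself. The phase of $i\,\delta k_B+i\,\delta w_j$ then lies within
$17.0^\circ\pm8.6^\circ$, and that of $a_j\delta E$ is $-0.3^\circ$. For every $a_j\ge0$
we thus have $-0.3^\circ\le\arg W_j\le25.6^\circ$ and $|W_j|\ge568$ MeV, so that we may
take $\varphi=26^\circ$ and $\lambda=1.29$. If $t'=0$, the sum rule holds to 3\%, namely
$2\le R_\pi+R_\rho\le2.06$. The present limit in Eq.~(\ref{eq:data2}) means
$|t'|^2\le0.17\times159/534$, so that $\tau=0.23$, $\theta=52^\circ$ and $L\simeq2.15$.
With these values,
\begin{equation}
1.6\le R_\pi+R_\rho\le3.8,\qquad R_\pi,\ R_\rho\le2.8 .
\label{eq:numbers}
\end{equation}

Next we determine $b$ from $X(3872)$. Its null vector has an iso-singlet component $u_s$
and an iso-triplet component $u_v$. Its couplings to the neutral and charged
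$(D\bar D^*)_+$ channels are $g_{n,c}=(u_s\pm u_v)/\sqrt2$. By (iii),
$g_{\omega\psi}=c_1u_s$ and $g_{\rho\psi}=c_1u_v$. Hence
\begin{equation}
b=\frac14\left|\frac{g_{\omega\psi}+g_{\rho\psi}}{g_n}\right|^2_{X(3872)} ,
\label{eq:b}
\end{equation}
whatever the isospin mixing, binding energy and compositeness of $X(3872)$ may be.

To evaluate this, we take from \cite{Ji} the $D^0\bar D^{*0}$ scattering length
$a_X=(-9.6^{+1.5}_{-1.7}+2.8^{+1.2}_{-0.8}\,i)$ fm and the ratio
$|g_{\rho\psi}/g_{\omega\psi}|=0.26\pm0.02$. The optical theorem at threshold, which is
only 0.2 MeV from the pole, gives
$\sum_\alpha\re k_\alpha|g_\alpha/g_n|^2\simeq-\im a_X^{-1}=5.5$ MeV for the inelastic
channels. We divide this among them according to the branching fractions in \cite{Ji},
which are 16\% for $\pi^+\pi^-\pi^0\psi$, 5\% for $\pi^+\pi^-\psi$ and 16\% for the others.
With $\re k_{\omega\psi}=26$ MeV and $Br(\omega\to\pi^+\pi^-\pi^0)=0.89$, we get
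$|g_{\omega\psi}/g_n|^2\simeq0.10$. We take $g_{\rho\psi}/g_{\omega\psi}$ to be positive,
which makes the neutral channel dominant. Any other phase would lower $b$ and preserve
the upper limits below. The resulting estimate is
\begin{equation}
b=0.040\pm0.018,
\label{eq:bvalue}
\end{equation}
where correlations among the input errors are ignored. The Flatt\'e parameters of
LHCb~\cite{LHCb}, $g=0.108$, $f_\omega=0.01$ and $f_\rho=0.0018$, give the similar value
$b=(\sqrt{f_\omega}+\sqrt{f_\rho})^2/4g=0.047$. However, $f_\rho/g$ combined with the ratio
0.26 would give $b\simeq0.1$, so that the systematic error may exceed the quoted one.

The rates of the partners now follow from Eqs.~(\ref{eq:rates}), (\ref{eq:rho}) and
(\ref{eq:single}). With $\hat b=b/0.040$,
\begin{equation}
\frac{\Gamma(Z\to\rho\eta_c)}{\Gamma(Z\to D\bar D^*)}
\le bL^2\,\frac{402}{169}=0.44\,\hat b,\qquad
0.085\,\hat b\le\frac{\Gamma(Z'\to\rho\eta_c)}{\Gamma(Z'\to D^*\bar D^*)}\le0.22\,\hat b .
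\label{eq:pred}
\end{equation}
An upper limit $r$ on such a ratio limits the rate itself to $\Gamma r/(1+r)$. For
$X_I^\pm(+)$ we have $|g_{\rho\psi}/g_A|^2=2b$. If its mass is $m_{X(3872)}$, as assumed
in \cite{Terasaki}, and its full width is at most 100 MeV, then $|\im k_A|\le230$ MeV and
$\re k_{\rho\psi}\le215$ MeV. Equation (\ref{eq:ceiling}) gives
\begin{equation}
\Gamma(X_I^\pm(+)\to\rho^\pm\psi)\le8.2\,\hat b\ {\rm MeV}.
\label{eq:XI}
\end{equation}
These results are collected in Table II. The first ratio in Eq.~(\ref{eq:data2}) obeys
Eq.~(\ref{eq:pred}) and lies near the limit, whereas the QCD sum rule value of about
4~\cite{Dias} is far above it. The limits $0.9-1.6$ on
$\Gamma(Z'\to\rho\eta_c)/\Gamma(Z'\to\pi h_c)$ quoted in \cite{Brambilla} correspond to
$0.08-0.14$ for the second ratio in Eq.~(\ref{eq:pred}). Thus $Z'\to\rho\eta_c$ should
appear close to the present sensitivity, and its absence so far disfavors $\hat b$ well
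above unity.

\begin{table}[t]
\begin{quote}
Table~II. Hidden-charm decays for $b=0.040$. Ratios are taken to $D\bar D^*$ for $Z$ and
to $D^*\bar D^*$ for $Z'$, and are proportional to $b$. The columns ``any wfs.'' hold for
all $a_j\ge0$ and all mass matrices compatible with Table I and $|t'|\le0.23$. The column
``equal wfs.'' assumes in addition $a_0=a_1$, $c_0=c_1$ and $t'=0$. The last row is
Eq.~(\ref{eq:XI}).
\end{quote}
\begin{tabular}{l|c|c|c|c|c}
\hline
 & \multicolumn{3}{c|}{Ratio to open charm} & \multicolumn{2}{c}{Rate (MeV)}\\
Decay & any wfs. & equal wfs. & experiment & any wfs. & Ref.~\cite{Terasaki}\\
\hline
$Z\to\rho\eta_c$ & $\le0.44$ & 0.095 & $0.34\pm0.12$ & $\le12$ & $6-30$\\
$Z'\to\rho\eta_c$ & $0.085-0.22$ & 0.14 & $\lesssim0.08-0.14$ & $\le7$ & \\
$Z\to\pi\psi$ & & $1/6.1$ & $1/(6.2\pm2.9)$ & & $15-75$\\
$Z'\to\pi\psi$ & & 0.20 & $0.0036\pm0.0017$ & & \\
$X_I(+)\to\rho\psi$ & & & & $\le8.2$ & $20-200$\\
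\hline
\end{tabular}
\end{table}

The $\pi\psi$ rates and the full width of $Z$ can be obtained from $X(3872)$ only if the
$j=0$ and $j=1$ vertices are related. The equal wfs.\ of \cite{Terasaki} correspond to
$a_0=a_1=a$ and $c_0=c_1$. For $t'=0$, Eq.~(\ref{eq:t}) then gives
$t=i(\delta w_1-\delta w_0)/(W_0+W_1)$, which we neglect. If the three observed modes
saturate the width,
\begin{equation}
\Gamma_Z=\frac2a\left[\re k_A+b\,(\re k_{\pi\psi}+\re k_{\rho\eta_c})\right],\qquad
\frac{\Gamma(Z\to D\bar D^*)}{\Gamma(Z\to\pi\psi)}=\frac{6.1}{\hat b}.
\label{eq:equal}
\end{equation}
The ratio agrees with Eq.~(\ref{eq:data1}). Here $1/a$ is the Flatt\'e coupling $g$ of
$X(3872)$. Solving Eq.~(\ref{eq:equal}) with $k_A$ taken at $m_Z-i\Gamma_Z/2$, we find
$\Gamma_Z\simeq49$ MeV for $g=0.108$, while the measured width corresponds to
$g\simeq0.09$. This is only a consistency check, because the line shape of $X(3872)$ fixes
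ratios of couplings much better than their scale~\cite{LHCb}. For this reason we have
used the measured poles elsewhere.

Equal wfs.\ fail badly for $Z'\to\pi\psi$, as Table II shows, and the sum rule implies
that unequal wfs.\ cannot repair this. Equation (\ref{eq:data1}) and Table I give
\begin{equation}
R_\pi^{\rm exp}=\left[\frac{1}{6.2}\cdot\frac{169}{696}\Big/
\left(3.6\times10^{-3}\cdot\frac{159}{810}\right)\right]^{1/2}=7.4 ,
\label{eq:Rexp}
\end{equation}
against $R_\pi\le2.8$ in Eq.~(\ref{eq:numbers}). In terms of rates the discrepancy is a
factor of seven, and it involves neither $b$ nor (iii). If both ratios in
Eq.~(\ref{eq:data1}) are raised by three standard deviations, $R_\pi^{\rm exp}$ is still
3.1. The measured ratios come from Breit-Wigner fits, and identifying them with
Eq.~(\ref{eq:rates}) is an approximation. As a test, we double $\re k'_B$ in the conversion
to imitate an integration over the line shape. This gives $R_\pi^{\rm exp}=5.2$ and
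$\tau=0.32$, for which the bound is 3.5. The conflict remains, but a determination of the
pole residues themselves, with triangle singularities in the production taken into
account, is needed to make it final.

If the conflict persists and both peaks are poles, it cannot be resolved by spin-symmetry
breaking in the mass matrix or in zero-range elastic forces, since $\mathcal{M}$ has
dropped out. One remedy is a spin-flip vertex, $n_{\pi\psi}=c_0(1,\epsilon)$. If its
feedback on Eq.~(\ref{eq:W}) is neglected,
$R_\pi[1-\tau-(1+\tau)|\epsilon|]\le L(1+|\epsilon|)$, and Eq.~(\ref{eq:Rexp}) requires
$|\epsilon|\gtrsim0.3$. In accord with this, the successful fit in \cite{Ye} has a bare
spin-flip $\pi\psi$ vertex of relative size 0.37, and it has no $Z'$ pole.

Another remedy is an energy dependence of $c_0$, produced by further levels or by direct
transitions which interfere with the multiplet. This too is constrained. Let $K$ be the
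$K$-matrix of the $j=0$ open-charm channel (1) and $\pi\psi$ (2), built from any number of
levels and a constant background, so that $dK/dE\ge0$. Eliminating channel 2 from
$f^{-1}=K^{-1}-ik$ gives
\begin{equation}
-\frac1{f_{11}}=\ell+ik_1+\frac{ik_2c_0^2}{1-ik_2d},\qquad
\ell=-\frac1{K_{11}},\quad c_0=\frac{K_{12}}{K_{11}},\quad
d=K_{22}-\frac{K_{12}^2}{K_{11}} .
\end{equation}
Thus $\ell$ replaces $a_0E-\mathcal{M}_{00}$, and $k_2d$ is the tangent of the
non-resonant $\pi\psi$ phase shift. Differentiation shows that
\begin{equation}
\frac{d}{dE}\begin{pmatrix}\ell&c_0\\c_0&d\end{pmatrix}
=T^T\frac{dK}{dE}\,T\ge0,\qquad T=\begin{pmatrix}1/K_{11}&-c_0\\0&1\end{pmatrix}.
\end{equation}
Integrating over a real interval on which $\ell$, $c_0$ and $d$ are finite, we obtain
$(\delta c_0)^2\le\delta\ell\,\delta d$. Therefore $c_0$ can vary only if the effective
range is non-zero and the $\pi\psi$ background varies as well. For $t=t'=0$,
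Eq.~(\ref{eq:data1}) asks for $|\delta c_0|\simeq0.24$, and the width of $Z$ suggests
$\delta\ell\simeq1.5$ GeV. The required change of the background phase is then only about
$2^\circ$ or more, so that this possibility remains open.

In summary, we have related the decays of axial-vector tetra-quark mesons to each other
and to those of $X(3872)$ without fixing their wfs., their spin mixing or the strength of
rescattering. Under (i) and (ii), $Z_c(3900)$ and $Z_c(4020)$ obey $R_\pi+R_\rho=2$ within
the bounds (\ref{eq:sum}), whose present spread comes mainly from the experimental limit on
$Z_c(4020)\to D\bar D^*$. With (iii), the single constant $b$ gives the limits in Table II.
The inequalities are exact consequences of Eq.~(\ref{eq:D}), while their numerical values
carry the uncertainties of the input. The published $\pi\psi$ ratios are incompatible with
this whole class of models, and point to a $\pi\psi$ vertex which flips the heavy spin or
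depends strongly on energy. A search for $Z_c(4020)\to\rho\eta_c$ at a few percent of the
$D^*\bar D^*$ rate would show whether the failure is confined to the pion vertex.

\end{document}
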